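\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
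\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Dic}{\operatorname{Dic}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}
\newcommand{\hB}{\widehat B}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[A uniform proof of spectral reciprocity]{A uniform proof of spectral reciprocity for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\subset\SU(2)$ be finite, let $G$ be connected compact or connected complex reductive, and let $B$ be a finite central subgroup of $G$. Jin and Wang proved that a graded Fourier isomorphism relates the polynomial class modules of $(G,B)$ and $((G/B)^\vee,\widehat B)$, and so settled two conjectures of Kojima and Tachikawa. We give a short proof of their full theorem.

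All noncyclic $\Gamma$ are treated at once, and the classification of root systems is not used. On elliptic classes the transform is a tensor product of four cyclic Fourier transforms. Existence and uniqueness of these classes follow from finite-dimensional Morse theory and the area formula for a Euclidean triangle.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix a finite subgroup $\Gamma$ of $\SU(2)$ and a connected group $G$, either compact or complex reductive. Denote by $G^\vee$ the group of the same kind with the dual root datum. Guided by S-duality in gauge theory, Kojima and Tachikawa made two conjectures~\cite[Conjectures~1.2 and~1.9]{KT}.

\begin{conjecture}[Kojima--Tachikawa]\label{conj:count}
If $G$ is compact and simple, then the sets $\Hom(\Gamma,G)/G$ and $\Hom(\Gamma,G^\vee)/G^\vee$ have the same cardinality.
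\end{conjecture}

The second conjecture involves a finite subgroup $B\subset Z(G)$. The pair dual to $(G,B)$ is
\[
G^\dagger=(G/B)^\vee,\qquad \hB=\Hom(B,\UU(1))=\ker(G^\dagger\to G^\vee).
\]
Represent each $\omega\in H^2(\Gamma,B)$ by a normalized cocycle $c_\omega$, and let $\mathscr R_\omega(G,B)$ be the set of conjugacy classes of maps $\rho\colon\Gamma\to G$ with $\rho(g)\rho(g')=c_\omega(g,g')\rho(gg')$. The group $F(\Gamma;B)=H^1(\Gamma,B)\times\widehat{H^2(\Gamma,B)}$ acts on
\[
V_B(\Gamma,G)=\bigoplus_\omega\CC[\mathscr R_\omega(G,B)]\qquad\text{by}\qquad(\eta,\xi)[\rho]=\xi(\omega)[\eta\rho].
\]
In degrees one and two, $\Gamma$ and $S^3/\Gamma$ have the same cohomology. The cup product on $S^3/\Gamma$ therefore gives isomorphisms $\iota_B\colon H^1(\Gamma,B)\to\widehat{H^2(\Gamma,\hB)}$ and
\[
s_B\colon F(\Gamma;B)\longrightarrow F(\Gamma;\hB),\qquad(\eta,\iota_{\hB}\eta')\longmapsto(\eta',\iota_B\eta).
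\]

\begin{conjecture}[Kojima--Tachikawa]\label{conj:swap}
If $G$ is compact and simple, then $V_B(\Gamma,G)$ and $V_{\hB}(\Gamma,G^\dagger)$ are $s_B$-equivariantly isomorphic.
\end{conjecture}

For cyclic $\Gamma$, Conjecture~\ref{conj:count} goes back to Djokovi\'c~\cite{Djokovic}. Kojima and Tachikawa verified Conjecture~\ref{conj:swap} for cyclic $\Gamma$, checked both conjectures in several classical families, and asked for a uniform proof. Jin and Wang~\cite{JW} deduced both conjectures from a graded theorem, using different methods for the binary dihedral groups and for the binary polyhedral groups.

The modules in their theorem are defined separately for each family of groups $\Gamma$. The following definition covers them all. Put $A=\Gamma_{\mathrm{ab}}$, and write abelian groups additively when convenient.

\begin{definition}\label{def:module}
A \emph{marking} of $\Gamma$ is a symmetric integer $r\times r$ matrix $D$ with an identification $A=\ZZ^r/D\ZZ^r$. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\ZZ^r$. The fiber product $\Gamma_D=\Gamma\times_A\ZZ^r$ is a central extension of $\Gamma$ by the free abelian group on the elements $\zeta_j=(1,D\epsilon_j)$. Consider the homomorphisms $\rho\colon\Gamma_D\to G$ whose \emph{grade} $\gamma(\rho)=(\rho(\zeta_j))_j$ lies in $B^r$. The \emph{polynomial class module} is the sum over their conjugacy classes
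\begin{equation}\label{eq:module}
\sP_D(G,B)=\bigoplus_{[\rho]}\Sym(\mathfrak s_\rho^*)^{W_\rho}.
\end{equation}
Here $\mathfrak s_\rho$ is the complex Lie algebra of a maximal torus $S$ of the centralizer $C_G(\rho)$, and $W_\rho$ is the group induced on it by the normalizer of $S$ in the full, possibly disconnected, centralizer. The module is graded by polynomial degree.
\end{definition}

An element of $\sP_D(G,B)$ is the same as a $G$-invariant family of polynomials $f(\rho,S)$ on $\Lie S$, indexed by all pairs $(\rho,S)$ as above. For $k\in B^r$ put $(k\rho)(g,n)=k_1^{n_1}\cdots k_r^{n_r}\rho(g,n)$, so that $\gamma(k\rho)=\gamma(\rho)+Dk$. For $k\in B^r$ and $\chi\in\hB^r$ define
\begin{equation}\label{eq:operators}
(T_kf)(\rho,S)=f(k^{-1}\rho,S),\qquad(M_\chi f)(\rho,S)=\chi(\gamma(\rho))f(\rho,S).
\end{equation}
The same formulas define operators on the functions on any $B^r$-set with a $B^r$-valued grade. A dagger marks the objects attached to $(G^\dagger,\hB)$. By a \emph{Fourier isomorphism} we mean a complex-linear isomorphism $\cF$ such that
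\begin{equation}\label{eq:rules}
\cF T_k=M_k^\dagger\cF,\qquad\cF M_\chi=T_{-\chi}^\dagger\cF\qquad(k\in B^r,\ \chi\in\hB^r).
\end{equation}

A presentation $\langle g_1,\dots,g_r\mid R_1,\dots,R_r\rangle$ of $\Gamma$ gives a marking if its matrix $D$ of exponent sums is symmetric. The group generated by the $g_j$, subject only to the $R_j$ being central, is an extension of $\Gamma$ by the abelian group generated by the $R_j$. The map $g_j\mapsto(g_j,\epsilon_j)$ sends $R_j$ to $\zeta_j$, so it identifies this group with $\Gamma_D$. Thus $\rho$ is simply a tuple in $G^r$ whose relator values lie in $B$, and these values form its grade.

The \emph{standard markings} are the following, where $\nu=3,2,1$ for $2T,2O,2I$.
\begin{center}
\begin{tabular}{lcc}
\toprule
$\Gamma$ & images of the $\epsilon_j$ & $D$\\
\midrule
$C_n=\langle c\mid c^n\rangle$ & $c$ & $(n)$\\[2pt]
$\Dic_m=\langle a,b\mid a^mb^{-2},\ (bab^{-1}a)^{-1}\rangle$, $m\ge2$ & $a,b$ & $\left(\begin{smallmatrix}m&-2\\-2&0\end{smallmatrix}\right)$\\[4pt]
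$2T,2O,2I=\langle x,y,z\mid x^2=y^3=z^{6-\nu}=xyz\rangle$ & $z$ & $(\nu)$\\
\bottomrule
\end{tabular}
\end{center}
The first two come from the displayed presentations. For the third, let $\ell(g)\in\{0,\dots,\nu-1\}$ represent the class of $g$ in $A$. Restriction along $g\mapsto(g,\ell(g))$ identifies the homomorphisms of grade $b\in B$ with the projective maps for the carry cocycle $b^{(\ell(g)+\ell(g')-\ell(gg'))/\nu}$, and $k$ acts on these by multiplication by $k^\ell$. In all three cases we recover exactly the modules and operators of~\cite{JW}. We give a new proof of their main result~\cite[Theorem~1.3]{JW}.

\begin{theorem}[Jin--Wang]\label{thm:main}
Let $D$ be the standard marking of a finite group $\Gamma\subset\SU(2)$. The following hold for every connected compact or connected complex reductive $G$ and every finite $B\subset Z(G)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
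\item There is a degree-preserving Fourier isomorphism $\sP_D(G,B)\to\sP_D(G^\dagger,\hB)$. In degree zero it identifies the spaces of functions on the two sets of classes.
\item $|\Hom(\Gamma,G)/G|=|\Hom(\Gamma,G^\vee)/G^\vee|$.
\item The degree-zero part of $\sP_D(G,B)$, restricted to one grade from each class in $H^2(\Gamma,B)=B^r/DB^r$, is isomorphic to $V_B(\Gamma,G)$ as an $F(\Gamma;B)$-module. The modules $V_B(\Gamma,G)$ and $V_{\hB}(\Gamma,G^\dagger)$ are $s_B$-equivariantly isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Proof outline}
Section~\ref{sec:tori} recalls the Fourier transform on finite subgroups of tori, which settles the cyclic case. Every other $\Gamma$ has a presentation
\begin{equation}\label{eq:triangle}
\Gamma=\langle x_1,x_2,x_3\mid x_j^{m_j}(x_1x_2x_3)^{-1},\ j=1,2,3\rangle,\qquad m_1=2,\quad\sum_j\frac1{m_j}>1,
\end{equation}
with all $m_j\ge2$, in which $x_1x_2x_3$ is the central element $-1$~\cite{Coxeter}. Our starting point is that its exponent-sum matrix
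\begin{equation}\label{eq:D}
D=\operatorname{diag}(m_1,m_2,m_3)-(1,1,1)^t(1,1,1)
\end{equation}
is symmetric. We work with this \emph{triangle marking} in place of the standard one.

Section~\ref{sec:levi} reduces the problem to elliptic classes in simply connected groups. Sections~\ref{sec:realization} and~\ref{sec:centrality} show that these classes, when they exist, form a product
\[
\cM_{-1}\times\cM_{m_1}\times\cM_{m_2}\times\cM_{m_3},
\]
where $\cM_m$ consists of the conjugacy classes of largest dimension among those with central $m$th power. The four factors match the four rank-one terms of~\eqref{eq:D}, and the Fourier isomorphism is a tensor product over them (Section~\ref{sec:fourier}). Section~\ref{sec:packets} shows that the existence of a Fourier isomorphism depends on the marking only through a bilinear form on $A$. In Section~\ref{sec:conclusion} this yields the assertions for the standard markings and for the Poincar\'e pairing together.

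Besides the structure theory of compact groups~\cite{Knapp} and basic algebraic topology, we use the classical facts in Section~\ref{sec:compact} and one lemma from Milnor's \emph{Morse theory}. No result of~\cite{JW} is assumed.

\subsection{Relation to earlier work}
We keep three ideas from the polyhedral part of~\cite{JW}: the reduction to elliptic classes by Levi subgroups and central descent (\S12 there), their description by minimal local classes (\S\S13--14), and the transform of minimal classes through alternating polynomials (\S16). For the icosahedral rotation group, the Levi reduction and the dimension formula of Lemma~\ref{lem:euler} already appear in Lusztig~\cite[\S1]{Lusztig}, who credits the formula to Serre. Section~\ref{sec:tori} follows~\cite[\S2]{KT} and~\cite[Appendix~C]{JW}.

The simplification has three sources.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
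\item The four-factor product replaces the whole dihedral theory of~\cite[\S\S2--9]{JW} and the separate arguments for $2T$, $2O$ and $2I$ in~\cite[\S\S15, 17--19]{JW}. Tables of exponents and low-rank computations are no longer needed.
\item Realization of local classes is proved in~\cite{JW} with equivariant holomorphic bundles or Yang--Mills connections for existence, and with the connectedness theorem of~\cite{AMM} for uniqueness. Here both follow from an elementary index estimate, Lemma~\ref{lem:triangle}, which also removes the need for Serre's minimum theorem.
\item Lemma~\ref{lem:admissible} makes it unnecessary to compute Poincar\'e duality on $S^3/\Gamma$.
\end{enumerate}
Deducing connectivity from an index estimate on broken geodesics is Bott's method~\cite[\S\S16, 22]{Milnor}. Our energy function is a finite-dimensional substitute for the Yang--Mills functional of~\cite{AB}, whose second variation is used in~\cite[Appendix~B]{JW}. We do not recover the explicit finite abelian model for dihedral classes found in~\cite{JW}; it is not part of Theorem~\ref{thm:main}.

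\subsection{Compact reduction and finiteness}\label{sec:compact}
Let $\Pi$ be a finite group and $K$ a connected compact group. Since $H^1(\Pi,\Lie K)=0$ for every action, the $K$-orbits in the compact space $\Hom(\Pi,K)$ are open~\cite{Weil}. Hence there are finitely many.

By Cartan's theorem, every homomorphism $\Pi\to K_\CC$ is conjugate into $K$. Suppose that $k\exp(iv)$, with $k\in K$ and $v\in\Lie K$, conjugates $\rho\colon\Pi\to K$ to $\rho'\colon\Pi\to K$. Applying the Cartan involution shows that $k\exp(-iv)$ does too. So $\exp(2iv)$ centralizes $\rho$, the vector $v$ is fixed by $\rho$, and $k$ conjugates $\rho$ to $\rho'$. It follows that $\Hom(\Pi,K)/K=\Hom(\Pi,K_\CC)/K_\CC$, and that $C_{K_\CC}(\rho)$ is the complexification of $C_K(\rho)$.

Every $\rho$ in Definition~\ref{def:module} factors through the finite group $\Gamma_D/\langle\zeta_j^{|B|}\rangle$. Therefore the sum~\eqref{eq:module} is finite, and it is unchanged by complexification. From now on $G$ is compact.

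\section{Finite tori and the cyclic case}\label{sec:tori}

Choose a maximal torus $T=\ft/\Lambda$ of $G$, with Weyl group $W$, and a system of simple roots. Write $B=\Lambda_B/\Lambda$. On the dual side,
\[
T^\dagger=\ft^*/\Lambda_B^*,\qquad\hB=\Lambda^*/\Lambda_B^*.
\]
Automorphisms of $\ft$ act contragrediently on $\ft^*$. Fix a $W$-invariant inner product on $\ft$. It induces a graded isomorphism $J\colon\CC[\ft]\to\CC[\ft^*]$ of polynomial rings, which commutes with all isometries.

\begin{lemma}\label{lem:tori}
Let $D$ be a nonsingular symmetric integer $r\times r$ matrix. Equip the group $K_D=\{x\in T^r:Dx\in B^r\}$ with the translation action of $B^r$ and the grade $Dx$. Then
\[
(\cF f)(y)=\sum_{x\in K_D}\exp\bigl(2\pi i\pair{y}{Dx}\bigr)f(x)
\]
defines a Fourier isomorphism $\Fun(K_D)\to\Fun(K_D^\dagger)$. It commutes with every automorphism of $\ft$ that preserves $\Lambda$ and $\Lambda_B$.
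\end{lemma}

\begin{proof}
The exponent is computed on real lifts. Multiplication by $D$ identifies $K_D$ with $\Lambda_B^r/D\Lambda^r$, whose character group is $D^{-1}(\Lambda^*)^r/(\Lambda_B^*)^r=K_D^\dagger$. So the kernel is a perfect pairing, invariant under the stated automorphisms. Replacing $x$ by $x+k$ multiplies it by $(Dy)(k)$, and replacing $y$ by $y+\chi$ multiplies it by $\chi(Dx)$. These two facts give~\eqref{eq:rules}.
\end{proof}

\begin{corollary}\label{cor:cyclic}
Theorem~\ref{thm:main}\textup{(1)} holds for $\Gamma=C_n$.
\end{corollary}

\begin{proof}
A pair $(\rho,S)$ consists of a maximal torus $S$ of $G$ and an element $t\in S$ with $t^n\in B$. Conjugating $S$ to $T$ gives $\sP_{(n)}(G,B)=(\Fun(K_{(n)})\otimes\CC[\ft])^W$. Now apply $\cF\otimes J$.
\end{proof}

\section{Elliptic descent and Levi reduction}\label{sec:levi}

In Sections~\ref{sec:levi}--\ref{sec:fourier}, $\Gamma$ is noncyclic and $D$ is its triangle marking. So we study triples $x=(x_1,x_2,x_3)\in G^3$ with
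\[
\gamma(x)=\bigl(x_j^{m_j}h(x)^{-1}\bigr)_j\in B^3,\qquad\text{where }h(x)=x_1x_2x_3.
\]
Group elements act on $\fg=\Lie G$ by the adjoint action, and superscripts denote fixed spaces. A triple is \emph{elliptic} if $\fg^x$ is the center of $\fg$. Let $\cE(G,B)$ be the set of conjugacy classes of elliptic triples.

Suppose that $G$ is simply connected and $B=Z(G)$. Then $G^\dagger$ is simply connected with center $\hB$. A \emph{diagram isometry} is an isometry of $\ft$ that permutes the simple roots. It is induced by an automorphism of $G$, unique up to inner automorphisms, so it acts on conjugacy classes of elements and of triples. The same holds for $G^\dagger$.

\begin{theorem}\label{thm:elliptic}
If $G$ is simply connected with center $Z$, there is a Fourier isomorphism $\Fun\cE(G,Z)\to\Fun\cE(G^\dagger,\widehat Z)$ that commutes with diagram isometries.
\end{theorem}

The proof is completed in Section~\ref{sec:fourier}. We first derive the consequence that we need.

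\begin{corollary}\label{cor:triangle}
For the triangle marking and any pair $(G,B)$, there is a degree-preserving Fourier isomorphism $\sP_D(G,B)\to\sP_D(G^\dagger,\hB)$.
\end{corollary}

\begin{proof}
\emph{Levi reduction.} Let $S$ be a torus centralizing $x$. The Levi subgroup $L=C_G(S)$ contains $B$ and the $x_j$, and $\Lie S\subset\mathfrak z(\fl)\subset\fl^x$. The torus $S$ is maximal in $C_G(x)$ if and only if $\Lie S=\fl^x$, that is, if and only if $S=Z(L)^0$ and $x$ is elliptic in $L$. Sorting the pairs $(x,S)$ by the conjugacy class of $L$ gives
\begin{equation}\label{eq:levi}
\sP_D(G,B)=\bigoplus_{[L]}\bigl(\Fun\cE(L,B)\otimes\CC[\fa_L]\bigr)^{W(L)},\qquad\fa_L=\mathfrak z(\fl),\quad W(L)=N_G(L)/L.
\end{equation}
The operators $T_k$ and $M_\chi$ act on the first tensor factor.

The classes $[L]$ correspond to sets $I$ of simple roots up to $W$-conjugacy, and $W(L)=\{w\in W:wI=I\}$. Hence they match the classes of the Levi subgroups $L^\dagger=(L/B)^\vee$ of $G^\dagger$, with the same groups $W(L)$. The inner product identifies $\fa_L$ with $\fa_{L^\dagger}$ equivariantly. It remains to find a $W(L)$-equivariant Fourier isomorphism $\Fun\cE(L,B)\to\Fun\cE(L^\dagger,\hB)$.

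\emph{Descent.} Let $Q_I^\vee\subset P_I^\vee$ be the coroot and coweight lattices of $[\fl,\fl]$, and let $\operatorname{pr}$ be the orthogonal projection onto $\fa_L$. We have $W(L)$-stable lattices
\[
\Lambda_0=(\Lambda\cap\fa_L)\oplus Q_I^\vee\ \subset\ \Lambda\ \subset\ \Lambda_B\ \subset\ \operatorname{pr}(\Lambda_B)\oplus P_I^\vee=\Lambda_1.
\]
Let $\widetilde L$ be the cover of $L$ with cocharacter lattice $\Lambda_0$, and put $C=\Lambda_1/\Lambda_0$. The pair $(\widetilde L,C)$ is the product of a torus with a finite subgroup and a simply connected group with its full center. The set $\cE(\widetilde L,C)$ is the corresponding product, and its torus factor is the group $K_D$ of that torus. On the simply connected factor, $W(L)$ acts by diagram isometries. So Lemma~\ref{lem:tori} and Theorem~\ref{thm:elliptic} give a $W(L)$-equivariant Fourier isomorphism
\[
\widetilde\cF\colon\Fun\cE(\widetilde L,C)\longrightarrow\Fun\cE(\widetilde L^\dagger,\widehat C),\qquad\widetilde L^\dagger=(\widetilde L/C)^\vee.
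\]

Put $\Delta=\Lambda/\Lambda_0\subset C$ and $\Delta^\dagger=\Lambda_B^*/\Lambda_1^*\subset\widehat C$. Then $L=\widetilde L/\Delta$ and $L^\dagger=\widetilde L^\dagger/\Delta^\dagger$. The preimage of $B$ in $\widetilde L$ is the annihilator of $\Delta^\dagger$, and the preimage of $\hB$ in $\widetilde L^\dagger$ is the annihilator of $\Delta$. A triple in $L$ is a $\Delta^3$-orbit of triples in $\widetilde L$, and ellipticity depends only on the adjoint action. Pulling back and extending by zero therefore identifies
\begin{align*}
\Fun\cE(L,B)&=\{f:\ T_kf=M_\chi f=f\ \text{ for all }k\in\Delta^3,\ \chi\in(\Delta^\dagger)^3\},\\
\Fun\cE(L^\dagger,\hB)&=\{f:\ M_k^\dagger f=T_\chi^\dagger f=f\ \text{ for all }k\in\Delta^3,\ \chi\in(\Delta^\dagger)^3\}.
\end{align*}
By~\eqref{eq:rules}, $\widetilde\cF$ maps the first space onto the second. On both spaces, the operators indexed by $B^3$ and $\hB^3$ are the restrictions of those indexed by arbitrary lifts to $C^3$ and $\widehat C^3$. So the restriction of $\widetilde\cF$ is a Fourier isomorphism.
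\end{proof}

\section{Realization of local classes via broken geodesics}\label{sec:realization}

\subsection{Main theorem}
For an element $t\in G$, or for its conjugacy class, write $d(t)=\dim\fg^t$.

\begin{theorem}\label{thm:realization}
Let $G$ be simply connected and let $c\in Z(G)$. For $j=1,2,3$, let $C_j$ be a conjugacy class of elements with central $m_j$th power. Then
\[
d(C_1)+d(C_2)+d(C_3)\ge\dim G.
\]
If equality holds, the triples $x\in C_1\times C_2\times C_3$ with $h(x)=c$ form exactly one $G$-orbit.
\end{theorem}

We use the following result of Morse theory~\cite[Lemma~22.5]{Milnor}. The index of a critical point, which may be degenerate, is the largest dimension of a subspace on which the Hessian is negative definite.

\begin{lemma}\label{lem:milnor}
Let $f$ be a smooth function on a manifold $Y$, with minimum $0$ and compact sublevel sets. Suppose that $Y_0=f^{-1}(0)$ is a manifold and that every critical point outside $Y_0$ has index at least $n$. Then $\pi_q(Y,Y_0)=0$ for $0\le q<n$.
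\end{lemma}

\subsection{Two lemmas of linear algebra}

\begin{lemma}\label{lem:euler}
Let $x_1,x_2,x_3$ be operators on a finite-dimensional real vector space $V$, with $x_j^{m_j}=x_1x_2x_3=1$. Then
\[
\sum_j\dim V^{x_j}=\dim V+2\dim V^{x}.
\]
\end{lemma}

\begin{proof}
These relations define the rotation group $\bar\Gamma=\Gamma/\{\pm1\}$. Its non-free orbits on $S^2$ are the three sets $\bar\Gamma/\langle x_j\rangle$. Their union has $|\bar\Gamma|+2$ points, and each nontrivial rotation fixes exactly two of them. So its permutation character is the regular character plus twice the trivial character. Take the inner product with the character of $V$.
\end{proof}

On a Hermitian space put $\Omega(u,v)=\operatorname{Re}\pair{iu}{v}$. Thus $\Omega(zu,z'u)=\operatorname{Im}(\bar zz')|u|^2$ for $z,z'\in\CC$.

\begin{lemma}\label{lem:triangle}
Let $y_1,y_2,y_3$ be unitary operators on a finite-dimensional Hermitian space $V$, with $y_j^{m_j}=1$ and $\sum_j\dim V^{y_j}<\dim V$. Then there are $v_1,v_2,v_3\in V$ such that the vectors $u_j=v_j-y_jv_j$ satisfy
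\[
u_1+u_2+u_3=0,\qquad\Omega(u_1,u_2)<\sum_j\Omega(v_j,y_jv_j).
\]
\end{lemma}

\begin{proof}
Choose a unit vector $u$ orthogonal to all three fixed spaces. Since $\sum_j1/m_j>1$, there is a Euclidean triangle of area one with angles $\beta_j<\pi/m_j$. Let $z_j\in\CC$ be the side opposite $\beta_j$, with orientations chosen so that
\[
z_1+z_2+z_3=0,\qquad\operatorname{Im}(\bar z_1z_2)=-2.
\]
The triangle is acute, and joining its circumcenter to its vertices gives $\frac14\sum_j|z_j|^2\cot\beta_j=1$.

Put $u_j=z_ju$, and let $v_j\perp V^{y_j}$ solve $(1-y_j)v_j=u_j$. The eigenvalues of $y_j$ other than $1$ have the form $e^{2i\phi}$ with $\pi/m_j\le\phi\le\pi-\pi/m_j$. A corresponding eigenvector $v$ satisfies
\[
\Omega(v,y_jv)=\sin(2\phi)\,|v|^2=\tfrac12\cot\phi\,|v-y_jv|^2,\qquad\cot\phi\ge-\cot(\pi/m_j)>-\cot\beta_j.
\]
Decomposing each $v_j$ into orthogonal eigenvectors, we obtain
\[
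\sum_j\Omega(v_j,y_jv_j)>-\tfrac12\sum_j|z_j|^2\cot\beta_j=-2=\Omega(u_1,u_2).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Replacing $C_3$ by $c^{-1}C_3$, we may take $c=1$. Put $X=C_1\times C_2\times C_3$ and $X_0=\{x\in X:h(x)=1\}$. Assume that
\begin{equation}\label{eq:assumption}
d(C_1)+d(C_2)+d(C_3)\le\dim G.
\end{equation}
We show that $X_0$ is exactly one orbit. This proves both assertions, because Lemma~\ref{lem:euler}, applied to a point of $X_0$, then forces equality in~\eqref{eq:assumption}.

Give $G$ a bi-invariant metric. For $R>0$, choose an integer $N$ such that $\sqrt{R/N}$ is less than the injectivity radius. On the compact manifold $X\times G^{N-1}$ define
\[
E(x,g_1,\dots,g_{N-1})=N\sum_{l=1}^N\dist(g_{l-1},g_l)^2,\qquad g_0=1,\quad g_N=h(x).
\]
This is the energy of a broken geodesic from $1$ to $h(x)$. It is smooth on the open set $Y=\{E<R\}$, and its zero set is a copy of $X_0$.

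\emph{Index estimate.} We claim that a critical point in $Y$ with $E>0$ has index at least two. Varying the inner vertices shows that the broken geodesic is smooth and evenly divided. So $g_l=\exp(l\xi/N)$ and $h(x)=\exp\xi$ for some $\xi\ne0$ in $\fg$. By the first variation formula, moving only the last vertex to $\exp(\eta)g_N$ changes $E$ by $2\pair\xi\eta+O(|\eta|^2)$.

Put $p_1=1$, $p_2=x_1$, $p_3=x_1x_2$ and $y_j=p_jx_jp_j^{-1}$. Given small $v=(v_1,v_2,v_3)\in\fg^3$, conjugate each $x_j$ by $\exp(p_j^{-1}v_j)$ and keep the inner vertices fixed. This multiplies $h(x)$ on the left by $\prod_j\exp(v_j)\exp(-y_jv_j)=\exp\eta$. With $u_j=v_j-y_jv_j$, the Campbell--Hausdorff formula gives
\[
\eta=\sum_ju_j+\tfrac12\sum_{j<j'}[u_j,u_{j'}]-\tfrac12\sum_j[v_j,y_jv_j]+O(|v|^3).
\]
Since the point is critical, $\xi$ is orthogonal to the image of each $1-y_j$. So $\xi$ is fixed by the $y_j$, and hence by the $x_j$, which generate the same group. On the subspace $u_1+u_2+u_3=0$, the change in $E$ is $q(v)+O(|v|^3)$, where
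\[
q(v)=\pair{\xi}{[u_1,u_2]}-\sum_j\pair{\xi}{[v_j,y_jv_j]}.
\]

Write $\fg=V_0\oplus\bigoplus_{\theta>0}V_\theta$, where $(\ad\xi)^2=-\theta^2$ on $V_\theta$. Every summand is stable under the $x_j$. On $V_0$ the product $h(x)=\exp\xi$ acts trivially, and $\xi\in V_0$ is a common fixed vector. Lemma~\ref{lem:euler} gives $\sum_j\dim V_0^{x_j}>\dim V_0$. By~\eqref{eq:assumption}, some $\theta>0$ therefore satisfies
\[
\sum_j\dim V_\theta^{y_j}=\sum_j\dim V_\theta^{x_j}<\dim V_\theta.
\]
The operator $\theta^{-1}\ad\xi$ makes $V_\theta$ a Hermitian space, on which the $y_j$ are unitary and $\pair{\xi}{[u,u']}=\theta\,\Omega(u,u')$. Lemma~\ref{lem:triangle} now provides $v\in V_\theta^3$ with $\sum_ju_j=0$ and $q(v)<0$. As $q(zv)=|z|^2q(v)$ for $z\in\CC$, the Hessian is negative definite on a real plane. This proves the claim.

\emph{Existence.} If $R$ exceeds the squared diameter of $G$, then $Y$ is nonempty and contains a minimum point of $E$. This point has index zero, so $E$ vanishes there. Thus $X_0\ne\varnothing$.

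\emph{Uniqueness.} By Section~\ref{sec:compact}, $X_0$ is a finite union of orbits. So it is a manifold whose components are the orbits. Join two points of $X_0$ by a smooth path $x(s)$, $0\le s\le1$, in the connected manifold $X$. The loop $h(x(s))$ is contractible in $G$, so there is a smooth map $g\colon[0,1]^2\to G$ with
\[
g(s,0)=g(0,t)=g(1,t)=1,\qquad g(s,1)=h(x(s)).
\]
Take $R>\max|\partial_tg|^2$. Then $x(s)$ and $g_l=g(s,l/N)$ define a path in $Y$ between the two given zeros of $E$. Lemma~\ref{lem:milnor}, applied to $f=E/(R-E)$ with $n=2$, deforms this path into $X_0$ with its endpoints fixed. Hence the two points lie in one orbit.
\end{proof}

\section{Centrality and minimality}\label{sec:centrality}

In this section and the next, $G$ is simply connected and $B=Z=Z(G)$.

\subsection{Centrality}
The first lemma is a form of the classical fact that an inner involution of least trace is quasi-split; compare~\cite[\S6.1]{BV}.

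\begin{lemma}\label{lem:involution}
Let $\fh$ be a compact semisimple Lie algebra, and let $\tau$ have the least trace among its inner automorphisms of square one. Then $\tau$ preserves a Cartan subalgebra and acts on it as the longest Weyl element $w_0$ of some positive system.
\end{lemma}

\begin{proof}
Let $\fa$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\tau$, and extend it to a Cartan subalgebra $\mathfrak c=\mathfrak c^\tau\oplus\fa$. The roots fixed by $\tau$ are those that vanish on $\fa$. By maximality of $\fa$, $\tau$ acts trivially on their root spaces. Hence $\tr(\tau|_{\mathfrak c})\le\tr\tau$.

Choose a positive system for which a nonempty open subset of $\fa$ is dominant. Since $\tau$ is inner, $\tau|_{\mathfrak c}$ lies in the Weyl group. It sends each dominant $v\in\fa$ to the antidominant vector $-v$, which must then equal $w_0v$. So $w_0=-1$ on $\fa$. As $w_0$ is orthogonal, $\tr w_0\le\tr(\tau|_{\mathfrak c})$, with equality only if $w_0=\tau|_{\mathfrak c}$.

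On Chevalley generators adapted to $\fh$, the assignment $e_\alpha\mapsto-f_{-w_0\alpha}$, $f_\alpha\mapsto-e_{-w_0\alpha}$ defines an involution $\tau_0$ of $\fh$. It acts on $\mathfrak c$ as $w_0$, so it is inner and fixes no root. Thus $\tr\tau_0=\tr w_0\le\tr(\tau|_{\mathfrak c})\le\tr\tau$, and the choice of $\tau$ forces equality throughout.
\end{proof}

\begin{proposition}\label{prop:central}
Every elliptic triple $x$ has $h(x)\in Z$.
\end{proposition}

\begin{proof}
Put $h=h(x)$. The operators $\Ad x_j$ satisfy the relations~\eqref{eq:triangle}, so $(\Ad h)^2=1$. Let $\fg=\fh\oplus\fp$ be the decomposition into its $(+1)$- and $(-1)$-eigenspaces, and let $H=C_G(h)^0$. A maximal torus of $G$ containing $x_j$ also contains $h\in x_j^{m_j}Z$, so it lies in $H$. Thus $H$ has full rank and contains the $x_j$. The center of $\fh$ then lies in $\fg^x=0$, so $\fh$ is semisimple.

Lemma~\ref{lem:euler} gives $\sum_j\dim\fh^{x_j}=\dim\fh$. Apply the inequality of Theorem~\ref{thm:realization} to the universal cover of $H$, keeping the classes of $x_2$ and $x_3$ and varying the first class. It shows that no inner automorphism of $\fh$ of square one has a smaller fixed space than $\Ad x_1|_\fh$. By Lemma~\ref{lem:involution}, $x_1$ acts on a Cartan subalgebra of $\fh$ as the longest Weyl element $w_0$ of $\fh$. This is also a Cartan subalgebra of $\fg$, and each root space $\fg_\alpha$ lies in $\fh_\CC$ or in $\fp_\CC$.

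Suppose that $\fp\ne0$, and let $U\subset\fp_\CC$ be an irreducible $\fh$-submodule. It is a sum of root spaces; let $\alpha$ be its highest weight. Its weights sum to zero because $\fh$ is semisimple, so one of them, $\beta$, has $(\alpha,\beta)<0$. Either $\beta=-\alpha$, or $\alpha+\beta$ is a root. In the second case it is a root of $\fh$, since $[\fp,\fp]\subset\fh$, and $\fg_{-\alpha}=[\fg_{-\alpha-\beta},\fg_\beta]$. In both cases $\fg_{-\alpha}\subset U$. Hence $U$ meets its complex conjugate and so equals it. Its lowest weight is therefore $w_0\alpha=-\alpha$.

It follows that $x_1$ sends a nonzero $v\in\fg_\alpha$ into $\fg_{-\alpha}$, so the Killing form satisfies $\kappa(v,x_1v)\ne0$. But $x_1^2v=hv=-v$, which gives
\[
\kappa(v,x_1v)=\kappa(x_1v,x_1^2v)=-\kappa(v,x_1v).
\]
This contradiction shows that $\fp=0$.
\end{proof}

\subsection{Minimality}
For an integer $m\ne0$, let $d_m(G)$ be the least value of $d(t)$ over all $t\in G$ with $t^m\in Z$. Let $\cM_m(G)$ be the set of conjugacy classes that attain it. In particular $\cM_{-1}(G)=Z$. Put $m_0=-1$.

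\begin{corollary}\label{cor:product}
If $d_{m_1}(G)+d_{m_2}(G)+d_{m_3}(G)=\dim G$, then
\[
\cE(G,Z)\longrightarrow\prod_{j=0}^3\cM_{m_j}(G),\qquad[x]\longmapsto\bigl(h(x),[x_1],[x_2],[x_3]\bigr),
\]
is a bijection. Otherwise $\cE(G,Z)$ is empty.
\end{corollary}

\begin{proof}
If $x$ is elliptic, then $h(x)$ and the $x_j^{m_j}$ are central. Lemma~\ref{lem:euler} and Theorem~\ref{thm:realization} give
\[
\dim G=\sum_{j=1}^3d(x_j)\ge\sum_{j=1}^3d_{m_j}(G)\ge\dim G.
\]
So the dimension condition holds, and $[x_j]\in\cM_{m_j}(G)$ for each $j$. Conversely, under the dimension condition, Theorem~\ref{thm:realization} realizes each point of the product by exactly one class of triples. This class is elliptic by Lemma~\ref{lem:euler}.
\end{proof}

\section{Fourier transform of elliptic classes}\label{sec:fourier}

\subsection{Minimal cyclic classes}
We now have $\Lambda=Q^\vee$, $Z=P^\vee/Q^\vee$ and $\widehat Z=P/Q$, where $Q\subset P$ are the root and weight lattices and $Q^\vee\subset P^\vee$ are the coroot and coweight lattices. Let $z\in Z$ be the class of the half-sum of the positive coroots, and let $z^\dagger\in\widehat Z$ be the class of the half-sum of the positive roots. Both have square one. The group $Z$ acts on $\cM_m(G)$ by multiplication, and we give $[t]$ the grade $t^mz$. On the dual side we use $z^\dagger$ in place of $z$.

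The next statement is essentially~\cite[Theorem~16.1]{JW}. We follow the idea of the proof given there, and use the Taylor expansion of the Weyl denominator to avoid alcoves.

\begin{proposition}\label{prop:minimal}
For every $m\ne0$ we have $d_m(G)=d_m(G^\dagger)$, and there is a Fourier isomorphism $\cF_m\colon\Fun\cM_m(G)\to\Fun\cM_m(G^\dagger)$ that commutes with diagram isometries.
\end{proposition}

\begin{proof}
Let $\mathscr A\subset\Fun(K_{(m)})\otimes\CC[\ft]$ be the subspace on which $W$ acts by the sign character. By Lemma~\ref{lem:tori}, $\cF\otimes J$ restricts to a graded Fourier isomorphism $\mathscr A\to\mathscr A^\dagger$. We determine the lowest nonzero degree of $\mathscr A$.

The function $\delta(v)=\prod_{\alpha>0}\sin\pi\alpha(v)$ is $W$-alternating. It descends to $T=\ft/Q^\vee$, where it satisfies $\delta(t+k)=z^\dagger(k)\delta(t)$ for $k\in Z$. For $t\in K_{(m)}$, let $\pi_t\in\CC[\ft]$ be the product of the positive roots $\alpha$ with $\alpha(t)\in\ZZ$. The leading Taylor term of $\delta$ at $t$ is a nonzero multiple of $\pi_t$, and $d(t)=\dim\ft+2\deg\pi_t$. Put $n=\min_t\deg\pi_t$, and let $\delta_t$ be the Taylor term of $\delta$ at $t$ of degree $n$. Then $\delta_t\ne0$ exactly when $[t]\in\cM_m(G)$.

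Let $F\in\mathscr A$. If $\alpha(t)\in\ZZ$, the reflection $s_\alpha$ fixes $t$, so it negates the polynomial $F(t)$, and $\alpha$ divides $F(t)$. Hence $\pi_t$ divides $F(t)$. It follows that $\mathscr A$ vanishes in degrees below $n$, and that
\[
\Fun\cM_m(G)\longrightarrow\mathscr A_n,\qquad f\longmapsto\bigl(t\mapsto f([t])\,\delta_t\bigr),
\]
is an isomorphism onto the part of degree $n$; here $f$ is extended by zero. The same argument applies to $G^\dagger$. So $n=n^\dagger$, which gives $d_m(G)=d_m(G^\dagger)$, and we obtain an isomorphism $\cF_m$. It commutes with diagram isometries because they preserve $\delta$ and $\delta^\dagger$.

Under these identifications, the operators $T_k$ on $\mathscr A_n$ and $M_k^\dagger$ on $\mathscr A_n^\dagger$ become $z^\dagger(k)T_k$ and $z^\dagger(k)M_k^\dagger$. The first sign comes from $\delta$ and the second from the shift in the grade. In the same way $M_\chi$ and $T_{-\chi}^\dagger$ both acquire the sign $\chi(z)$. The signs cancel in~\eqref{eq:rules}.
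\end{proof}

\subsection{The tensor product}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
By Proposition~\ref{prop:minimal}, the dimension condition of Corollary~\ref{cor:product} holds for both $G$ and $G^\dagger$ or for neither. If it fails, both spaces are zero. If it holds, then
\[
\Fun\cE(G,Z)=\bigotimes_{j=0}^3\Fun\cM_{m_j}(G),
\]
compatibly with automorphisms of $G$, and likewise for $G^\dagger$. For $k\in Z^3$ and $\chi\in\widehat Z^3$ put $k_0=k_1+k_2+k_3$ and $\chi_0=\chi_1+\chi_2+\chi_3$. Twisting by $k$ multiplies $x_j$ by $k_j$, and it multiplies $x_0=h(x)$ by $k_0$. Since $z^2=1$, the $j$th coordinate of the grade is
\[
x_j^{m_j}h(x)^{-1}=(x_j^{m_j}z)(x_0^{m_0}z).
\]
Therefore
\[
T_k=\bigotimes_{j=0}^3T_{k_j},\qquad M_\chi=\bigotimes_{j=0}^3M_{\chi_j},
\]
and the same formulas hold on the dual side. So $\cF_{-1}\otimes\cF_{m_1}\otimes\cF_{m_2}\otimes\cF_{m_3}$ has the required properties.
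\end{proof}

\begin{example}
Take $\Gamma=2O$ and $G=\SU(4)$. Here $(d_2,d_3,d_4)=(7,5,3)$, and the sets $\cM_{-1},\cM_2,\cM_3,\cM_4$ have $4,2,4,1$ elements. So there are $32$ elliptic classes of triples. Since $|DZ^3|=32$, there is one at each grade in a single cohomology class. This agrees with the direct calculation in~\cite[\S18]{JW}.
\end{example}

\section{Cohomological packets}\label{sec:packets}

Now let $\Gamma$ and $(G,B)$ be arbitrary. Put $A^*=\Hom(A,\QQ/\ZZ)=\Ext(A,\ZZ)$. By Poincar\'e duality $H_2(S^3/\Gamma,\ZZ)=0$, so the universal coefficient theorem gives
\[
H^1(\Gamma,B)=\Hom(A,B),\qquad\widehat{H^1(\Gamma,B)}=A\otimes\hB,\qquad H^2(\Gamma,B)=\Ext(A,B)=A^*\otimes B.
\]
For $\omega\in H^2(\Gamma,B)$, let $\sP_\omega$ be the sum~\eqref{eq:module} taken over $\mathscr R_\omega(G,B)$. Twisting makes it a graded $H^1(\Gamma,B)$-module, whose isomorphism class does not depend on the cocycle $c_\omega$. For $e\in A\otimes\hB$, let $n_G(e,\omega)$ be the Hilbert series of its $e$-eigenspace. Complex conjugation of polynomials, and precomposition with $\sigma\in\Aut\Gamma$, give
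\begin{equation}\label{eq:symmetries}
n_G(-e,\omega)=n_G(e,\omega),\qquad n_G(\sigma e,\omega)=n_G(e,\sigma^*\omega).
\end{equation}

By a \emph{form} we mean an isomorphism $\lambda\colon A\to A^*$ whose associated pairing $\lambda(\cdot,\cdot)$ is symmetric. Call it \emph{reciprocal} if
\begin{equation}\label{eq:reciprocal}
n_G(e,\lambda e')=n_{G^\dagger}(e',\lambda e)\qquad\text{for all }e\in A\otimes\hB,\ e'\in A\otimes B.
\end{equation}

\subsection{The form of a marking}
A marking $D$ defines the form $\lambda_D(n,n')=n^tD^{-1}n'\bmod\ZZ$. It also gives coordinates $\Hom(A,B)=\ker(D|_{B^r})$ and $A\otimes B=B^r/DB^r$.

\begin{lemma}\label{lem:packets}
Let $D$ be a marking.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item The part of $\sP_D(G,B)$ of grade $b\in B^r$ is isomorphic to $\sP_{\lambda_D[b]}$ as a graded $H^1(\Gamma,B)$-module.
\item A degree-preserving Fourier isomorphism $\sP_D(G,B)\to\sP_D(G^\dagger,\hB)$ exists if and only if $\lambda_D$ is reciprocal.
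\end{enumerate}
\end{lemma}

\begin{proof}
(1) Push out $\Gamma_D$ along $\zeta_j\mapsto b_j$ to obtain a central extension of $\Gamma$ by $B$. The homomorphisms of grade $b$ are the homomorphisms from this extension to $G$ that are the identity on $B$. Now $\Gamma_D$ is the pullback to $\Gamma$ of
\[
0\longrightarrow\ZZ^r\xrightarrow{\ D\ }\ZZ^r\longrightarrow A\longrightarrow0,
\]
and $D^{-1}$ maps this sequence to $0\to\ZZ^r\to\QQ^r\to(\QQ/\ZZ)^r\to0$ by the identity on the kernel. So the class of the pushout is $\sum_j\lambda_D(\epsilon_j)\otimes b_j=\lambda_D[b]$.

(2) We have $M_\chi T_k=\chi(Dk)T_kM_\chi$. Since $D$ is symmetric, the same relation holds with $M_k^\dagger$ and $T_{-\chi}^\dagger$ in place of $T_k$ and $M_\chi$. So in each degree the two modules are representations of one finite Heisenberg group, and a Fourier isomorphism is an equivalence of these representations. It exists if and only if $T_kM_\chi$ and $M_k^\dagger T_{-\chi}^\dagger$ have the same graded trace for all $k$ and $\chi$.

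Unless $Dk=0$ and $D\chi=0$, each of these operators is conjugate to a multiple of itself by a scalar other than $1$, so both traces vanish. Suppose that $Dk=0$ and $D\chi=0$. Then $T_kM_\chi$ commutes with all translations, so all grades in one coset of $DB^r$ contribute equally to its trace. By~(1),
\begin{align*}
\tr(T_kM_\chi)&=|DB^r|\sum_{e,e'}n_G(e,\lambda_De')\,e(k)\,e'(\chi),\\
\tr(M_k^\dagger T_{-\chi}^\dagger)&=|D\hB^r|\sum_{e,e'}n_{G^\dagger}(-e',\lambda_De)\,e(k)\,e'(\chi).
\end{align*}
The endomorphisms $D$ of $B^r$ and $\hB^r$ are dual, so $|DB^r|=|D\hB^r|$. Linear independence of characters and the first identity in~\eqref{eq:symmetries} finish the proof.
\end{proof}

\subsection{Changing the form}
The group $A$ is cyclic unless $\Gamma=\Dic_m$ with $m$ even, in which case $A=(\ZZ/2)^2$ has basis $a,b$. If $A$ is cyclic, call every form \emph{admissible}. Otherwise call $\lambda$ \emph{admissible} if $\lambda(a,a)=0$.

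\begin{lemma}\label{lem:admissible}
If one admissible form is reciprocal, then every admissible form is reciprocal.
\end{lemma}

\begin{proof}
Let $\lambda$ be reciprocal. The first identity in~\eqref{eq:symmetries}, used for both $G$ and $G^\dagger$, shows that $-\lambda$ is reciprocal. If $\sigma\in\Aut\Gamma$ and $\lambda\sigma$ is symmetric, then $\lambda\sigma=\sigma^*\lambda$, and
\[
n_G(e,\lambda\sigma e')=n_{G^\dagger}(\sigma e',\lambda e)=n_{G^\dagger}(e',\lambda\sigma e).
\]
So $\lambda\sigma$ is reciprocal. It suffices to show that any two admissible forms are related by $\lambda'=\pm\lambda\sigma$.

If $A$ is cyclic, then $\Gamma=A$ or $|A|\le4$, so every automorphism of $A$ comes from $\Aut\Gamma$ up to sign. Otherwise an admissible form has $\lambda(a,b)=\frac12$ and is determined by $\lambda(b,b)\in\{0,\frac12\}$. Composition with the automorphism
\begin{equation}\label{eq:sigma}
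\sigma(a)=a,\qquad\sigma(b)=ab
\end{equation}
of $\Dic_m$ interchanges the two possibilities.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=S^3/\Gamma$. The inverse of the Poincar\'e duality map $A^*=H^2(M,\ZZ)\to H_1(M,\ZZ)=A$ is the linking form $\lambda_M$, which is symmetric. We check that $\lambda_M$ and the forms of the standard and triangle markings are admissible. Only $\Gamma=\Dic_m$ with $m$ even needs attention.

For the standard marking, the $(1,1)$ entry of $D^{-1}$ is zero. For the triangle marking, take $(x_1,x_2,x_3)=(ba,b,a)$, of type $(2,2,m)$. The $(3,3)$ entry of $D^{-1}$ is then a multiple of $\det\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)=0$. For $\lambda_M$, realize $a=e^{\pi i/m}$ and $b=\mathbf j$ as unit quaternions. Conjugation by $e^{\pi i/(2m)}$ is an orientation-preserving diffeomorphism of $M$ that induces~\eqref{eq:sigma}. Since $2A=0$, we get
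\[
\lambda_M(b,b)=\lambda_M(a+b,a+b)=\lambda_M(a,a)+\lambda_M(b,b),
\]
so $\lambda_M(a,a)=0$.

Corollary~\ref{cor:cyclic} or Corollary~\ref{cor:triangle}, with Lemma~\ref{lem:packets}(2), shows that one admissible form is reciprocal. By Lemma~\ref{lem:admissible}, all of them are. Lemma~\ref{lem:packets}(2) for the standard marking now gives~(1). Taking $B=1$ and degree zero gives~(2).

The first assertion of~(3) is Lemma~\ref{lem:packets}(1) in degree zero. For the second, naturality in the coefficients shows that the cup product pairing of $\eta'\in H^1(M,\hB)$ with $\lambda_Me'\in H^2(M,B)$ is $e'(\eta')$, and likewise with $B$ and $\hB$ exchanged. (Another sign convention only replaces $\lambda_M$ by the admissible form $-\lambda_M$.) Thus $(\eta,\iota_{\hB}\eta')$ acts by $e(\eta)e'(\eta')$ on the joint eigenspace of $V_B(\Gamma,G)$ labeled $(e,\lambda_Me')$. Its image $(\eta',\iota_B\eta)$ under $s_B$ acts by the same scalar on the joint eigenspace of $V_{\hB}(\Gamma,G^\dagger)$ labeled $(e',\lambda_Me)$. These eigenspaces have equal dimensions by~\eqref{eq:reciprocal} in degree zero, which proves~(3).
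\end{proof}

\begin{remark}
For every marking, $\sP_D(G,B)$ splits according to the conjugacy class of the Levi subgroup $L=C_G(S)$. Twisting, complex conjugation and $\Aut\Gamma$ all respect this splitting, so Section~\ref{sec:packets} applies to each summand separately. The isomorphism in Theorem~\ref{thm:main}(1) can therefore be chosen to carry the centralizer invariants belonging to $L$ onto those belonging to $L^\dagger$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMM}
A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BV}
N.~Bergeron and A.~Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu \textbf{12} (2013), 391--447; arXiv:1004.1083.

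\bibitem{Coxeter}
H.~S.~M. Coxeter, \emph{The binary polyhedral groups, and other generalizations of the quaternion group}, Duke Math. J. \textbf{7} (1940), 367--379.

\bibitem{Djokovic}
D.~\v Z. Djokovi\'c, \emph{On conjugacy classes of elements of finite order in complex semisimple Lie groups}, J. Pure Appl. Algebra \textbf{35} (1985), 1--13.

\bibitem{JW}
B.~Jin and Z.~Wang, \emph{Spectral reciprocity for reductive groups}, arXiv:2611.34633 (2026).

\bibitem{Knapp}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progress in Mathematics, vol.~140, Birkh\"auser, 2002.

\bibitem{KT}
Y.~Kojima and Y.~Tachikawa, \emph{On homomorphisms from finite subgroups of $SU(2)$ to Langlands dual pairs of groups}, arXiv:2505.01253 (2025).

\bibitem{Lusztig}
G.~Lusztig, \emph{Homomorphisms of the alternating group $\mathcal A_5$ into reductive groups}, J. Algebra \textbf{260} (2003), 298--322; arXiv:math/0202111.

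\bibitem{Milnor}
J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies, vol.~51, Princeton University Press, 1963.

\bibitem{Weil}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964), 149--157.

\end{thebibliography}
\end{document}
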